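\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\allowdisplaybreaks

\newcommand{\A}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Hr}{\mathcal{H}_r}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fn}[1]{\|#1\|_F}
\newcommand{\rn}[1]{\|#1\|_{(2r)}}
\newcommand{\xn}[1]{\|#1\|_{X}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{\textbf{Breakups Without Delay -- \\ The Sample Size Threshold of Fast Low Rank Demixing}}
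\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $s$ matrices of size $n\times n$ and rank $r$ are observed through one vector $y=\sum_k\A_k(X_k)$ of $m$ Gaussian measurements. How large must $m$ be for fast iterative hard thresholding (FIHT) to separate them at a fixed linear rate? Does the condition number $\kappa$ really matter? Strohmer and Wei gave a bound of order $\kappa^2s^2r^2n$. We show that the answer is $m\asymp n\sum_k\fn{X_k}^2/\sigma_{\min}^2$, which is at most $\kappa^2srn$. Above this threshold FIHT halves the error in every iteration and is stable under noise. Below it, FIHT and all other methods that work in tangent spaces after a spectral initialization stall for a number of iterations that grows with $n$. Both statements are new even for $s=1$, where the best previous bound was $O(\kappa^2rn)$. We also show that $O(srn)$ measurements suffice for every $\kappa$ if FIHT may fall back on a bounded number of ordinary hard thresholding steps.
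\end{abstract}

\section{Introduction}

When several sources share one receiver, or several quantum states enter one measurement, the data are a superposition of structured signals. A basic model for this situation is
\begin{equation}\label{eq:model}
y=\sum_{k=1}^s\A_k(X_k)+e ,
\end{equation}
where the $X_k\in\R^{n\times n}$ are unknown matrices of rank $r$, the linear maps $\A_k:\R^{n\times n}\to\R^m$ are known, and $e$ is noise. The unknowns have on the order of $srn$ degrees of freedom.

Strohmer and Wei \cite{SW} proposed two algorithms for \eqref{eq:model}. Iterative hard thresholding (IHT) succeeds with $O(srn)$ Gaussian measurements, but each iteration requires truncated singular value decompositions (SVDs) of $n\times n$ matrices. Fast iterative hard thresholding (FIHT) first projects the gradient onto a tangent space, so that after the initialization it needs only SVDs of size $2r\times 2r$. Its guarantee is much weaker. Let $\sigma_{\max}$ and $\sigma_{\min}$ be the largest and smallest of the $rs$ nonzero singular values of $X_1,\dots,X_s$, and let $\kappa=\sigma_{\max}/\sigma_{\min}$. By \cite[Theorem~2.4]{SW}, the error of FIHT contracts in each iteration when $e=0$ and $m$ is of order $\kappa^2s^2r^2n$. The experiments in \cite{SW} cast doubt on the quadratic dependence on $s$ and on $\kappa$, and stability under noise was left open there.

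We determine, up to an absolute constant, how many measurements this contraction requires. The extra factor $sr$ can be removed. The factor $\kappa^2$ cannot be removed in the worst case, but it can be replaced by the mean of the squared singular values divided by $\sigma_{\min}^2$.

\subsection{State of the Art}

Convex demixing works with a number of measurements proportional to the degrees of freedom \cite{MT}, at the cost of solving a semidefinite program. For FIHT with $s>1$ we know of no improvement on \cite{SW}.

For $s=1$, FIHT is the Riemannian gradient method, which Wei, Cai, Chan and Leung \cite{WCCL} analyzed with $O(\kappa^2r^2n)$ measurements. St\"oger and Zhu \cite{SZ} introduced a decoupling argument based on virtual sequences and obtained $O(\kappa^2rn)$ for factorized gradient descent on positive semidefinite matrices. The same bound has since been proved for the Riemannian gradient method by Cai, Wu and Xia \cite{CWX}, for scaled gradient descent by Li and Huang \cite{LH}, and for the Riemannian Gauss--Newton method by Wu, Cai, Xu and Yang \cite{WCXY}. Our bound for $s=1$ is $O(n\fn{X_1}^2/\sigma_{\min}^2)$. It is never larger than these, and it can be smaller by a factor of order $r$.

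From \cite{SZ} we take the idea of comparing the iteration with a second one that does not depend on one coordinate of the measurement matrices. There are two main differences. (i) We measure errors in the spectral norm modulo rescalings of the constituents, which removes $\sigma_{\max}$ from the estimates. (ii) We compare with the run that stays well behaved for the longest time, so the comparison run needs no separate control.

Less is known about lower bounds. In matrix completion, Cai, Lu and You \cite{CLY} showed that the spectral estimator needs a factor $\kappa^2$ to be accurate. That result concerns the starting point, and does not exclude that the iteration repairs a poor start quickly. To exclude this in our model we adapt the truncated likelihood ratio method that Simchowitz, El Alaoui and Recht \cite{SER} developed for the query complexity of principal component analysis; see also \cite{KW}. Our threshold has the same order as the one at which a planted singular value separates from the noise in a spiked random matrix \cite{BN}.

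Finally, it is known that the dependence on $\kappa$ can be reduced by an initialization consisting of many thresholding steps \cite{TBSSR,CLY}. Theorem~\ref{thm:safe} is an elementary variation on this idea.

\subsection{Outline and Notation}

Section~\ref{s:results} states the algorithm and the theorems, and Section~\ref{s:apps} discusses what they imply. Section~\ref{s:proofs} contains the proofs, and Section~\ref{s:conclusion} describes what remains open. Three auxiliary lemmas are proved in the appendix.

A \emph{tuple} is an element $Z=(Z_1,\dots,Z_s)$ of $(\R^{n\times n})^s$, and the $Z_k$ are its blocks. A single block is identified with the tuple whose other blocks vanish. We put $\ip YZ=\sum_k\operatorname{trace}(Y_k^*Z_k)$, $\fn Z^2=\ip ZZ$, $\rank Z=\max_k\rank Z_k$, and
\[
\rn Z=\max\{\ip YZ:\ \rank Y\le 2r,\ \fn Y\le1\}.
\]
The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector and the spectral norm of a matrix, and $\dagger$ denotes the pseudoinverse. Superscripts count iterations. The letters $c,C$ denote positive absolute constants whose values may change. We abbreviate $\sigma=\sigma_{\min}$.

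\section{Algorithm and Recovery Guarantees}\label{s:results}

\subsection{Problem Setup and Amalgam-RIP}

Let $X=(X_1,\dots,X_s)$, $\A Z=\sum_k\A_k(Z_k)$ and $\cE=\A^*\A-\I$. We call $\A$ \emph{Gaussian} if its $m\times sn^2$ matrix has independent $N(0,1/m)$ entries.

\begin{definition}[Amalgam-RIP \cite{SW}]
The constant $\delta_q$ of $\A$ is the least $\delta$ such that $\big|\|\A Z\|^2-\fn Z^2\big|\le\delta\fn Z^2$ for all tuples $Z$ of rank at most $q$.
\end{definition}

By polarization,
\begin{equation}\label{eq:polar}
|\ip Y{\cE Z}|\le\delta_q\fn Y\fn Z\qquad\text{if }\rank Y+\rank Z\le q.
\end{equation}
We use \cite[Theorem~2.1]{SW} in the following form. For each $\delta\in(0,1)$ there are $c_\delta,C_\delta>0$ such that a Gaussian operator satisfies
\begin{equation}\label{eq:arip}
\Pr(\delta_q\le\delta)\ge1-2e^{-c_\delta m}\qquad\text{if }m\ge C_\delta\,qsn .
\end{equation}

\subsection{The Threshold for Fast Iterative Hard Thresholding}

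Let $Z$ be a tuple of rank at most $r$, and let $U_k,V_k$ be the column and row spaces of $Z_k$. The orthogonal projection onto the tangent space $T$ at $Z$ is $\cP_T=\I-\cP_T^\perp$, where $(\cP_T^\perp M)_k=P_{U_k}^\perp M_kP_{V_k}^\perp$. The space $T$ contains $Z$, and its elements have rank at most $2r$. The operator $\Hr$ replaces each block by a best approximation of rank at most $r$, with ties broken uniformly at random.

\begin{algorithm}[ht]
\caption{Fast Iterative Hard Thresholding \cite{SW}}
\begin{algorithmic}
\STATE \textbf{Initialization:} $Z^0=\Hr(\A^*y)$
\FOR{$l=0,1,\dots$}
\STATE 1. $G=\A^*(y-\A Z^l)$ and $Y=\cP_TG$, where $T$ is the tangent space at $Z^l$
\STATE 2. $\alpha_k=\fn{Y_k}^2/\|\A_k(Y_k)\|^2$ for each $k$, with $\alpha_k=1$ if $Y_k=0$
\STATE 3. $Z^{l+1}_k=\Hr(Z^l_k+\alpha_kY_k)$ for each $k$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:upper}
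Fix $X$ and $e$, let $\A$ be Gaussian, and put $\mu=(\fn X^2+\|e\|^2)/\sigma_{\min}^2$. If
\[
m\ge C(n+\log s)\,\mu ,
\]
then with probability at least $1-4\exp(-cm/\mu)$ the iterates of FIHT satisfy $\fn{Z^0-X}\le\frac12\fn X$ and
\[
\fn{Z^{l+1}-X}\le\tfrac12\fn{Z^l-X}+3\rn{\A^*e}\qquad\text{for all }l\ge0 .
\]
\end{theorem}

The term $\log s$ matters only if $s>\exp(n)$. Without noise we have $rs\le\mu\le\kappa^2rs$. With noise, $\A^*e$ has independent $N(0,\|e\|^2/m)$ entries, and $\rn{\A^*e}^2\le2r\sum_k\|\A_k^*e\|^2$. Gaussian concentration therefore gives $\rn{\A^*e}\le C\sqrt{srn/m}\,\|e\|$ except with probability $\exp(-srn)$, and then
\[
\fn{Z^l-X}\le2^{-l-1}\fn X+C\sqrt{\frac{srn}{m}}\,\|e\|\qquad\text{for all }l\ge0 .
\]
This answers the robustness question of \cite{SW} for Gaussian measurements and noise independent of $\A$.

The matching lower bound holds for a whole class of algorithms.

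\begin{definition}[Tangent method]
A tangent method is a measurable, possibly randomized rule that produces tuples $Z^0,Z^1,\dots$ of rank at most $r$ from $(\A,y)$ and has the following properties.
\begin{enumerate}
\item[(i)] $Z^l$ is determined by $y$, $\A^*y$, the internal randomness, and the restrictions of $\A$ to the tangent spaces at $Z^0,\dots,Z^{l-1}$.
\item[(ii)] Multiplying $y$ by $t>0$ multiplies the iterates by $t$.
\item[(iii)] The rule commutes, in distribution, with orthogonal changes of basis $Z_k\mapsto O_kZ_k\tilde O_k^*$.
\end{enumerate}
\end{definition}

FIHT is a tangent method. So are the spectrally initialized Riemannian gradient, scaled gradient and Riemannian Gauss--Newton methods of \cite{CWX,LH,WCXY}.

\begin{theorem}\label{thm:lower}
Let $n\ge Cr$, $s\le\exp(n)$ and $e=0$. Fix $X$, and suppose that $\sigma_{\min}$ occurs at least $d\ge1$ times among its $rs$ nonzero singular values. Let $\A$ be Gaussian with
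\[
m\le c\,n\,\fn X^2/\sigma_{\min}^2 .
\]
Then, for every tangent method, with probability at least $1-C\exp(-c\sqrt n)$,
\[
\fn{Z^l-X}\ge\tfrac12\sqrt d\,\sigma_{\min}\qquad\text{for all }\ 0\le l\le\frac{c\,\log(n/r)}{\log\big(2+\frac{m+srn}{nd}\big)} .
\]
\end{theorem}

\subsection{Guarantees from the Amalgam-RIP Alone}

Like the results in \cite{SZ,CWX,LH,WCXY}, Theorem~\ref{thm:upper} concerns a fixed $X$. The guarantee in \cite{SW} is deterministic: its proof shows that FIHT converges whenever $\delta_{3r}\le c\,\sigma_{\min}/\fn X$. That condition is sharp up to a constant, so Theorem~\ref{thm:upper} cannot be derived from the Amalgam-RIP alone.

\begin{theorem}\label{thm:rip}
Let $n>r$, $e=0$ and $\fn X\ge2\sigma_{\min}$. There is an operator $\A$ with $\delta_q\le2\sigma_{\min}/\fn X$ for all $q$ such that the iterates of FIHT satisfy $Z^l=Z^0\ne X$ for all $l$.
\end{theorem}

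Both obstructions disappear if the algorithm may occasionally use the full gradient. In \emph{safeguarded FIHT} we accept the FIHT update if it at least halves the residual $\|y-\A Z^l\|$. Otherwise we reject it and take the IHT step $Z^{l+1}=\Hr(Z^l+G)$.

\begin{theorem}\label{thm:safe}
Let $e=0$ and $\delta_{4r}\le1/100$. For every $X$, safeguarded FIHT satisfies $\fn{Z^{l+1}-X}\le0.51\fn{Z^l-X}$ for all $l$. The total number of IHT steps it takes is at most
\[
C\min\big\{rs,\ \log(2\fn X/\sigma_{\min})\big\}.
\]
\end{theorem}

By \eqref{eq:arip}, $O(srn)$ Gaussian measurements suffice here for all $X$ simultaneously. The number of large SVDs is bounded independently of $n$, $\kappa$ and the target accuracy.

\section{Consequences and Applications}\label{s:apps}

In this section $e=0$, $n\ge Cr$, $s\le\exp(n)$, and the measurements are Gaussian.

\subsection{A Threshold for Every Spectrum}
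Fix $r$, $s$ and the singular values, and let $n\to\infty$. If $m\ge Cn\fn X^2/\sigma^2$, then FIHT reaches relative accuracy $\varepsilon$ within $\log_2(1/\varepsilon)$ iterations. If $m\le cn\fn X^2/\sigma^2$, then Theorem~\ref{thm:lower} with $d=1$ shows that it needs $\Omega(\log n)$ iterations just to bring the error below $\sigma/2$. Both statements hold with probability tending to one. In the second case there is no bound $\fn{Z^l-X}\le K\gamma^l\fn X$ with $K$ and $\gamma<1$ independent of $n$.

\subsection{The Role of the Condition Number}
Let $rs\ge2$, let $d=\lfloor rs/2\rfloor$ of the singular values equal $1$, and let the others equal $\kappa$. If $m\le c\kappa^2srn$, then with high probability every tangent method has relative error at least $1/(4\kappa)$ during its first $c\log(n/r)/\log(2\kappa)$ iterations. Thus $\kappa^2srn$ is the correct worst-case order for FIHT. Taking $s=1$ shows that the dimension-free iteration counts in \cite{CWX,LH,WCXY} cannot hold with a smaller power of $\kappa$ in the sample size.

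\subsection{Sources of Unequal Strength}
Consider $s$ sources of rank one, of which one has amplitude $\kappa$ and the others have amplitude $1$. Then $O(n(s+\kappa^2))$ measurements suffice, compared with $O(n\kappa^2s^2)$ in \cite{SW}. The order $sn$ is thus retained even if one source carries as much energy as all the others together. Similarly, a single matrix with singular values $\sqrt r,1,\dots,1$ is recovered from $O(rn)$ measurements, where \cite{CWX,LH,WCXY} require $O(r^2n)$.

\section{Proofs}\label{s:proofs}

\subsection{Proof of Theorem~\ref{thm:upper}}

Put $\rho=10^{-3}$ and $\delta=\rho/20$, and call an operator \emph{admissible} if $\delta_{8r}\le\delta$. Since $\mu\ge rs$, \eqref{eq:arip} shows that $\A$ is admissible with probability at least $1-2\exp(-cm)$. Steps 1--4 are deterministic, and all operators in them are admissible. A run with another operator $\tilde\A$ uses the data $\tilde\A X+e$, and its quantities carry a tilde.

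\medskip\noindent\textbf{Step 1: A norm adapted to $X$.} Define
\begin{equation}\label{eq:norm}
\xn Z=\max_k\ \min_{a\in\R}\Big(|a|+\frac{\|Z_k-aX_k\|}{\sigma}\Big).
\end{equation}
This is a norm, and $\xn X\le1$ regardless of $\kappa$. If $\rank Z\le2r$, then $\fn{Z_k}\le|a|\fn{X_k}+\sqrt{3r}\|Z_k-aX_k\|$. As $\sqrt r\sigma\le\fn{X_k}$, it follows that
\begin{equation}\label{eq:FX}
\fn Z\le2\xn Z\fn X\qquad\text{if }\rank Z\le2r .
\end{equation}

There is a set $\mathcal T$ of at most $82^ns$ nonzero tuples $\Theta$, each supported on one block, such that
\begin{equation}\label{eq:tests}
\rank\Theta\le2,\qquad\fn\Theta\le\frac2\sigma,\qquad
\tfrac13\xn Z\le\max_{\Theta\in\mathcal T}|\ip\Theta Z|\le2\xn Z\quad\text{for all }Z.
\end{equation}
To construct it, let $J_k=u_kv_k^*/\|X_k\|$, where $u_k,v_k$ are leading singular vectors of $X_k$. Then $\ip{J_k}{X_k}=1$. Take a $\frac14$-net of the unit sphere of $\R^n$ with at most $9^n$ points. In block $k$ we use $J_k$ and the nonzero matrices among
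\[
\sigma^{-1}\big(uv^*-(u^*X_kv)J_k\big),\qquad u,v\text{ in the net}.
\]
Their inner products with $Z$ are $a_k=\ip{J_k}{Z_k}$ and $u^*(Z_k-a_kX_k)v/\sigma$. Every matrix satisfies $\|M\|\le2\max|u^*Mv|$, with the maximum over the net, and this gives the lower bound in \eqref{eq:tests}. If $Z_k=aX_k+D$, then $|a_k|\le|a|+\|D\|/\sigma$ and $\|Z_k-a_kX_k\|=\|D-\ip{J_k}DX_k\|\le2\|D\|$. This gives the upper bound.

\medskip\noindent\textbf{Step 2: One iteration.} Let $Z$ have rank at most $r$ and tangent space $T$, and let $Z^+$ be its FIHT update. Put
\[
N=N(Z)=\cE(X-Z)+\A^*e,\qquad M=\cP_TN-\cP_T^\perp X,\qquad \Psi(Y)_k=(\alpha_k-1)Y_k .
\]
Since $G=X-Z+N$ and $Z\in T$, we have
\begin{equation}\label{eq:step}
Y=X-Z+M,\qquad Z^+=\Hr(W)\quad\text{with}\quad W=X+M+\Psi(Y).
\end{equation}
By \eqref{eq:polar}, $\fn{\cP_TN}\le\delta\fn{X-Z}+\rn{\A^*e}$. By Lemma~\ref{lem:psi}(a), $\fn{\Psi(Y)}\le2\delta(\fn{X-Z}+\fn{\cP_TN})$. Together with $\fn{Z^+-X}\le2\fn{W-X}$, these give
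\begin{equation}\label{eq:basic}
\fn{Z^+-X}\le2\fn{\cP_T^\perp X}+7\delta\fn{Z-X}+3\rn{\A^*e}.
\end{equation}
This inequality uses only $\delta_{4r}\le\delta\le1/100$.

Call $Z$ \emph{regular} if $\xn{Z-X}\le8\rho$ and $\xn N\le\rho$. For regular $Z$ we apply Lemma~\ref{lem:geo} with $\eta=8\rho$. It gives $\fn{\cP_T^\perp X}\le16\rho\fn{Z-X}$, and hence
\begin{equation}\label{eq:contract}
\fn{Z^+-X}\le\tfrac12\fn{Z-X}+3\rn{\A^*e}.
\end{equation}
It also gives $\xn M\le2\rho+256\rho^2\le3\rho$. By \eqref{eq:step} and Lemmas~\ref{lem:hard} and~\ref{lem:psi}(a),
\begin{equation}\label{eq:invariant}
\xn Y\le11\rho,\qquad\xn{W-X}\le4\rho,\qquad\xn{Z^+-X}\le8\rho .
\end{equation}

Now let $Z$ be regular for $\A$, let $\tilde Z$ be regular for $\tilde\A$, and put $h=\fn{Z-\tilde Z}$. Lemma~\ref{lem:geo}(c) gives $\fn{M-\tilde M}\le68\rho h+\rn{N-\tilde N}$, and \eqref{eq:step} gives $\fn{Y-\tilde Y}\le h+\fn{M-\tilde M}$. By Lemmas~\ref{lem:hard} and~\ref{lem:psi}(b),
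\begin{align}
\fn{Z^+-\tilde Z^+}&\le3\Big((1+7\delta)\fn{M-\tilde M}+7\delta h+\fn{\Psi(\tilde Y)-\tilde\Psi(\tilde Y)}\Big)\notag\\
&\le\tfrac14h+4\rn{N-\tilde N}+3\fn{\Psi(\tilde Y)-\tilde\Psi(\tilde Y)}.\label{eq:lip}
\end{align}

\medskip\noindent\textbf{Step 3: One run.} Put $Z^{-1}=0$ and $N^l=N(Z^l)$, so that $Z^0=\Hr(X+N^{-1})$. Define
\[
\tau=\inf\{l\ge-1:\ \xn{N^l}>\rho\}.
\]
By Lemma~\ref{lem:hard}, \eqref{eq:invariant} and induction, the iterates with $0\le l\le\tau$ involve no ties and satisfy $\xn{Z^l-X}\le8\rho$. In particular $\fn{Z^l-X}\le16\rho\fn X$ for these $l$ by \eqref{eq:FX}, and $Z^l$ is regular for $0\le l<\tau$. In view of \eqref{eq:contract}, it suffices to prove that $\tau=\infty$ with the stated probability.

For $1\le l<\tau$, apply \eqref{eq:lip} to $Z^l$ and $Z^{l-1}$ with $\tilde\A=\A$. The last term vanishes and $\rn{N^l-N^{l-1}}\le\delta\fn{Z^l-Z^{l-1}}$, so $\fn{Z^{l+1}-Z^l}\le\frac12\fn{Z^l-Z^{l-1}}$. The trajectory therefore has length
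\begin{equation}\label{eq:length}
\sum_{0\le l\le\tau}\fn{Z^l-Z^{l-1}}\le(1+16\rho+64\rho)\fn X\le2\fn X .
\end{equation}

\medskip\noindent\textbf{Step 4: Two runs.} Fix $\Theta\in\mathcal T$. Put $\theta=\fn\Theta$ and $\hat\Theta=\Theta/\theta$, and let $\cR$ be the orthogonal projection onto $\Theta^\perp$. It maps tuples of rank at most $2r$ to tuples of rank at most $4r$. Suppose that $\tilde\A\cR=\A\cR$. We claim that
\begin{equation}\label{eq:close}
h_l:=\fn{Z^l-\tilde Z^l}\le1/\theta\qquad\text{for }-1\le l\le\min(\tau,\tilde\tau).
\end{equation}
In this range $|\ip{\hat\Theta}{X-Z^l}|\le2/\theta$ by \eqref{eq:tests}. If $l<\min(\tau,\tilde\tau)$, then also $|\ip{\hat\Theta}{N^l}|\le2\rho/\theta$. The same bounds hold for the second run. Now decompose
\[
N^l=\ip{\hat\Theta}{N^l}\hat\Theta+\ip{\hat\Theta}{X-Z^l}\,\cR\cE\hat\Theta+\cR\cE\cR(X-Z^l)+\cR\A^*e .
\]
The two runs share $\cR\cE\cR$ and $\cR\A^*e$. For $l<\min(\tau,\tilde\tau)$, \eqref{eq:polar} therefore gives
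\[
\rn{N^l-\tilde N^l}\le\frac{4\rho+4\delta}\theta+\delta h_l\le\frac{5\rho}\theta+\delta h_l .
\]
As $h_{-1}=0$, Lemma~\ref{lem:hard} yields $h_0\le15\rho/\theta$ if $\min(\tau,\tilde\tau)\ge0$. For $0\le l<\min(\tau,\tilde\tau)$, Lemma~\ref{lem:psi}(c), \eqref{eq:tests} and \eqref{eq:invariant} give $\fn{\Psi(\tilde Y)-\tilde\Psi(\tilde Y)}\le110\delta\rho/\theta$. So \eqref{eq:lip} yields $h_{l+1}\le\frac12h_l+21\rho/\theta$. Hence $h_l\le42\rho/\theta$ throughout, which proves \eqref{eq:close}.

Put $v_l=\tilde\A\cR(X-\tilde Z^l)+e$. Since $\Theta$ is orthogonal to the range of $\cR$,
\[
\ip\Theta{N^l}=\ip{\hat\Theta}{X-Z^l}\ip\Theta{\cE\hat\Theta}+\ip\Theta{\cE\cR(\tilde Z^l-Z^l)}+\ip{\A\Theta}{v_l}.
\]
The first two terms have absolute values at most $2\delta$ and $\delta$. Thus
\begin{equation}\label{eq:decouple}
|\ip\Theta{N^l}|\le3\delta+|\ip{\A\Theta}{v_l}|\qquad\text{for }-1\le l\le\min(\tau,\tilde\tau).
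\end{equation}

\medskip\noindent\textbf{Step 5: The probability estimate.} Fix $\Theta\in\mathcal T$ and an integer $L\ge0$. Let $\mathcal B_{\Theta,L}$ be the event that $\A$ is admissible, $\tau\le L$, and $|\ip\Theta{N^\tau}|>\rho/3$. The vector $g=\A\Theta\sim N(0,\theta^2I/m)$ is independent of $\A\cR$. By Fubini's theorem it suffices to bound the probability of $\mathcal B_{\Theta,L}$ over $g$ for each fixed value of $\A\cR$.

If no admissible operator has this restriction, the probability is zero. Otherwise choose, among the admissible $\tilde\A$ with $\tilde\A\cR=\A\cR$, one for which the integer $t=\min(\tilde\tau,L)$ is largest. The vectors $v_{-1},\dots,v_t$ of this run do not depend on $g$. With $v_{-2}=0$, \eqref{eq:length} gives
\[
\sum_{l=-1}^t\|v_l-v_{l-1}\|\le6\fn X+\|e\|\le7\sigma\sqrt\mu .
\]
On $\mathcal B_{\Theta,L}$ the operator $\A$ is itself one of the candidates, so $\tau\le t\le\tilde\tau$. Then \eqref{eq:decouple} implies
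\[
F:=\sum_{l=-1}^t|\ip g{v_l-v_{l-1}}|\ge|\ip g{v_\tau}|>\frac\rho3-3\delta>\frac\rho6 .
\]
We can write $F=\sum_lb_l|\xi_l|$, where the $\xi_l$ are standard normal variables, not necessarily independent, and $b=\sum_lb_l\le14\sqrt{\mu/m}$. Jensen's inequality gives $\E\exp(F^2/4b^2)\le\sqrt2$. Hence $\Pr(\mathcal B_{\Theta,L})\le\sqrt2\exp(-cm/\mu)$, uniformly in $L$.

If $\A$ is admissible and $\tau<\infty$, then by \eqref{eq:tests} some $\mathcal B_{\Theta,L}$ occurs. These events increase with $L$, so the total failure probability is at most
\[
2\exp(-cm)+\sqrt2\cdot82^ns\exp(-cm/\mu).
\]
For $m\ge C(n+\log s)\mu$ this has the asserted form.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

We use the Bakry--\'Emery theorem in the following form \cite[Section~4.4]{AGZ}, \cite[Chapters~4--5]{BGL}. Let a probability measure on a compact connected Riemannian manifold have density proportional to $\exp(\Phi)$, and suppose that $\operatorname{Ric}-\operatorname{Hess}\Phi\ge\lambda>0$. Then every $1$-Lipschitz function $f$ satisfies
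\begin{equation}\label{eq:BE}
\operatorname{Var}f\le1/\lambda,\qquad\Pr(f\ge\E f+t)\le\exp(-\lambda t^2/2)\quad(t\ge0).
\end{equation}
The Ricci curvature of $SO(p)$ in the Frobenius metric is $(p-2)/4$ \cite[Appendix~F]{AGZ}.

\medskip\noindent\textbf{Step 1: Hiding the weak part.} Write $X=B+S$, where $S$ consists of $d$ terms of the blockwise SVD with singular value $\sigma$. Let $L_k$ and $R_k$ be the orthogonal complements of the column and row spaces of $B_k$. Their dimension is at least $n-r\ge n/2$. By property (iii) and the rotation invariance of $\A$, the law of the errors does not change if we take
\[
S_k=\sigma\,O_kU_kV_k^*\tilde O_k^* ,
\]
where the columns of $U_k,V_k$ are the original singular vectors of $S_k$, and $O_k\in SO(L_k)$, $\tilde O_k\in SO(R_k)$ are independent Haar rotations. The tuple $B$ and the norms $\fn S=\sqrt d\sigma$ and $\fn X$ remain deterministic.

By property (ii) we may run the method on $\hat y=y/\|y\|$, since only the row and column spaces of the iterates will matter. Choose an orthogonal matrix $\Omega=\Omega(\hat y)$ that maps $\hat y$ to the first basis vector, and let the tuples $A_1,\dots,A_m$ be the rows of $\sqrt m\,\Omega\A$. Then $\A^*\hat y=A_1/\sqrt m$. Given $S$, the vector $\A X$ is an isotropic Gaussian vector independent of the restriction of $\A$ to $X^\perp$. Hence $\hat y$ is independent of $(S,A_1,\dots,A_m)$, and given $S$ the rows have the law of
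\[
A_1=\chi_m\frac X{\fn X}+P_{X^\perp}G_1,\qquad A_p=P_{X^\perp}G_p\quad(2\le p\le m).
\]
Here the $G_p$ are standard Gaussian tuples, $\chi_m$ is a chi variable with $m$ degrees of freedom, and all are independent. From now on we fix $\hat y$ and the internal randomness.

The density of $\chi_m$ is largest at $\sqrt{m-1}$, where it is bounded by an absolute constant, and its logarithm has second derivative at most $-1$. It is therefore at most $C$ times the $N(\sqrt{m-1},1)$ density. Consequently the true law is at most $C\,\PP$, where $\PP$ is the law obtained by replacing the first row with
\[
A_1=\beta X+G_1,\qquad\beta=\sqrt{m-1}/\fn X .
\]
By the hypothesis on $m$ we may assume $\beta\sigma\le\sqrt n/320$. Let $H$ be the event that $\|P_{L_k}(A_1)_kP_{R_k}\|\le5\sqrt n$ for all $k$. A standard Gaussian $n\times n$ matrix has norm above $4\sqrt n$ with probability at most $\exp(-2n)$, so $\PP(H^c)\le s\exp(-2n)\le\exp(-n)$.

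\medskip\noindent\textbf{Step 2: The explored subspaces.} For $l\ge-1$ let $\cU_k^l$ be the span of the column spaces of $B_k,Z_k^0,\dots,Z_k^l$, and let $\cV_k^l$ be the span of their row spaces. Both have dimension at most $(l+2)r$. Define increasing orthogonal projections $\Pi_l$ on tuples by
\[
(\Pi_lM)_k=M_k-P_{\cU_k^l}^\perp M_kP_{\cV_k^l}^\perp .
\]
The range of $\Pi_l$ contains $B$ and the tangent spaces at $Z^0,\dots,Z^l$. Let $\cG_l$ be the $\sigma$-field generated by $S$, $A_1$ and all $\Pi_jA_p$ with $j\le l$ and $p\ge2$. By property (i), $\Pi_{l+1}$ is $\cG_l$-measurable. It is also a function of $A_1,\dots,A_m$ alone. Put
\[
S^l=(\I-\Pi_l)S=(\I-\Pi_l)X,\qquad\omega_l=\frac{\fn{\Pi_lS}^2}{d\sigma^2},\qquad\zeta_p^l=-\frac{\ip{A_p}{\Pi_lX}}{\fn{S^l}}\quad(p\ge2),
\]
with $\zeta^l=0$ if $S^l=0$. Then $\omega_{-1}=0$. Since every multiple of $Z^l$ lies in the range of $\Pi_l$, the iterates of the original run satisfy
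\begin{equation}\label{eq:errlow}
\fn{Z^l-X}^2\ge\fn{S^l}^2=(1-\omega_l)d\sigma^2 .
\end{equation}

Let $\bar m=m+C_0srn$, with a large absolute integer $C_0$. For $p\ge2$ we have $\ip{A_p}X=0$, so $\zeta_p^l=\ip{A_p}{S^l}/\fn{S^l}$, and $\rank S^l\le r$. Append $\bar m-m$ independent Gaussian rows to $\sqrt m\A$ and apply \eqref{eq:arip}. Under the true law we find that, with probability at least $1-2\exp(-cn)$,
\begin{equation}\label{eq:zeta}
\|\zeta^l\|^2\le2\bar m\qquad\text{for all }l\ge-1 .
\end{equation}

Finally put
\[
K=\frac{1536\,\bar m}{nd}\ge2,\qquad x_l=K^l\sqrt{r/n},\qquad l_*=\max\{l:\ x_l\le1/4\}.
\]
We may assume $n/r\ge256^2$. Then $x_l\ge128(l+2)r/n$ for $l\ge0$, and every integer $l$ in the range of the theorem satisfies $l\le l_*$. By \eqref{eq:errlow}, it suffices to show that $\omega_l\le x_l$ for $0\le l\le l_*$ with the stated probability.

\medskip\noindent\textbf{Step 3: A law under which the iteration learns nothing.} Under $\QQ$, let the rotations and $A_1$ have the same joint law as under $\PP$. Let $A_2,\dots,A_m$ be centered Gaussian tuples with covariance $\I-B\otimes B/\fn X^2$, independent of each other, of the rotations and of $A_1$. Since $\Pi_{-1}X=B$, the laws $\PP$ and $\QQ$ agree on $\cG_{-1}$. We claim that
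\begin{equation}\label{eq:null}
\QQ(H,\ \omega_l>x_l)\le\exp(-ndx_l/128)\qquad(l\ge0).
\end{equation}

Condition on $A_1,\dots,A_m$ and assume that $H$ holds. The spaces $\cU_k^l,\cV_k^l$ are then fixed, and the rotations have density proportional to $\exp(\Phi)$ with $\Phi=\beta\ip{A_1}S$. Along a geodesic $(O_k\exp(t\Xi_k),\tilde O_k\exp(t\tilde\Xi_k))_k$, the second derivative of $S_k$ has nuclear norm at most $\sigma(\fn{\Xi_k}+\fn{\tilde\Xi_k})^2$. Its column and row spaces lie in $L_k$ and $R_k$. Hence $\operatorname{Hess}\Phi\le10\sqrt n\,\beta\sigma\le n/32$. The Ricci curvature of the product of the rotation groups is at least $n/8-1/2$, so \eqref{eq:BE} holds with $\lambda=n/16$.

Consider the $1$-Lipschitz function
\[
f=\Big(\sum_k\fn{P_{\cU_k^l}O_kU_k}^2+\sum_k\fn{P_{\cV_k^l}\tilde O_kV_k}^2\Big)^{1/2},
\]
which satisfies $f^2\ge d\,\omega_l$. The quantity $f^2$ is a sum of at most $2d(l+2)r$ squared inner products, each between a fixed unit vector and a column of some $O_kU_k$ or $\tilde O_kV_k$.

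Each of these inner products has mean zero. Indeed, changing the signs of the $j$th columns of $O_kU_k$ and $\tilde O_kV_k$ simultaneously preserves $S$. It is achieved by a right translation in $SO(L_k)\times SO(R_k)$, because we can also negate a vector orthogonal to the columns of $U_k$ and one orthogonal to the columns of $V_k$.

The variance bound in \eqref{eq:BE} now gives $\E f^2\le32d(l+2)r/n\le dx_l/4$. The tail bound with $t=\sqrt{dx_l}/2$ proves \eqref{eq:null}.

\medskip\noindent\textbf{Step 4: Change of measure.} Let $\Gamma_{-1}$ be the sure event, and for $0\le l\le l_*$ let
\[
\Gamma_l=\{\omega_j\le x_j\text{ and }\|\zeta^{j-1}\|^2\le2\bar m\text{ for }0\le j\le l\}\in\cG_{l-1}.
\]
Condition on $\cG_{l-1}$ and assume that $\Gamma_l$ holds. Under $\QQ$, the tuples $(\I-\Pi_{l-1})A_p$ with $p\ge2$ are independent standard Gaussians on the kernel of $\Pi_{l-1}$. Under $\PP$ the same holds, except that their coordinates in the direction of $S^{l-1}$ are fixed at $\zeta_p^{l-1}$. Both statements follow by induction, because each $\Pi_j$ is determined before $(\Pi_j-\Pi_{j-1})A_p$ is revealed.

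The conditional laws of the new observation $(\Pi_l-\Pi_{l-1})A_p$ thus differ only in the coordinate along $S^{l-1}-S^l$. This coordinate is $N(0,1)$ under $\QQ$ and $N(\sqrt q\,\zeta_p^{l-1},1-q)$ under $\PP$, where
\[
q=\frac{\fn{S^{l-1}-S^l}^2}{\fn{S^{l-1}}^2}=\frac{\omega_l-\omega_{l-1}}{1-\omega_{l-1}}\le\omega_l\le x_l\le\frac14 .
\]
The density of $N(a,1-q)$ with respect to $N(0,1)$ has second moment $(1-q^2)^{-1/2}\exp(a^2/(1+q))$ under $N(0,1)$. So the likelihood ratio of the $m-1$ new observations has conditional second moment at most
\[
(1-q^2)^{-m/2}\exp(q\|\zeta^{l-1}\|^2)\le\exp(3\bar mx_l).
\]
Let $\Lambda_l$ be the product of these ratios up to step $l$, with $\Lambda_{-1}=1$. On $\Gamma_l$ it is the density of $\PP$ with respect to $\QQ$ on $\cG_l$. Successive conditioning gives
\[
\E_\QQ[\Lambda_l^2\mathbf 1_{\Gamma_l}]\le\exp\Big(3\bar m\sum_{j=0}^lx_j\Big)\le\exp(6\bar mx_l).
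\]
The event $H\cap\{\omega_l>x_l\}$ belongs to $\cG_{l-1}$. By the Cauchy--Schwarz inequality, \eqref{eq:null} and the choice of $K$,
\[
\PP(\Gamma_{l-1},\ H,\ \omega_l>x_l)\le\exp\Big(3\bar mx_{l-1}-\frac{ndx_l}{256}\Big)=\exp\Big(-\frac{ndx_l}{512}\Big)\le\exp\Big(-\frac{2^l\sqrt n}{512}\Big).
\]
If \eqref{eq:zeta} holds and $l\le l_*$ is the first index with $\omega_l>x_l$, then $\Gamma_{l-1}$ holds. Under the true law, such an index therefore exists with probability at most
\[
2\exp(-cn)+C\Big(\exp(-n)+\sum_{l\ge0}\exp(-2^l\sqrt n/512)\Big)\le C\exp(-c\sqrt n).
\]
This proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:rip}}

Write $X=B+\sigma D$, where $D=uv^*$ is formed from a pair of singular vectors of some block $X_k$ with singular value $\sigma$. In the same block let $D'=u'v'^*$, where $u'$ and $v'$ are unit vectors orthogonal to the column and row spaces of $X_k$. The tuples $B,D,D'$ are mutually orthogonal. Put
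\[
Q=-\frac{\sigma}{\fn B^2}B+\frac\sigma{\fn X}D',\qquad\cE Z=\ip QZD+\ip DZQ .
\]
Since $\fn B^2\ge\frac34\fn X^2$, the operator norm of $\cE$ is $\fn Q<2\sigma/\fn X\le1$. Hence $\A=(\I+\cE)^{1/2}$, with $m=sn^2$, has the required Amalgam-RIP constants.

As $\ip QX=-\sigma$ and $\ip DX=\sigma$,
\[
\A^*y=X+\cE X=\Big(1-\frac{\sigma^2}{\fn B^2}\Big)B+\frac{\sigma^2}{\fn X}D'.
\]
Every block of this tuple has rank $r$, so it equals $Z^0$. The column and row spaces of its $k$th block are orthogonal to $u$ and $v$. Thus $Z^0\ne X$, and $\cP_TD=0$ for the tangent space $T$ at $Z^0$. The gradient is $G=Z^0-\A^*\A Z^0=-\ip Q{Z^0}D$. Therefore $Y=0$, and $Z^0$ is a fixed point.\qed

\subsection{Proof of Theorem~\ref{thm:safe}}

Let $\delta=1/100$ and $\varepsilon_l=\fn{Z^l-X}$. The residual lies between $\sqrt{1-\delta}\,\varepsilon_l$ and $\sqrt{1+\delta}\,\varepsilon_l$. An IHT step from $Z$ gives $Z^+=\Hr(X+\cE(X-Z))$. Comparing $Z^+$ with the competitor $X$ yields
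\[
\fn{Z^+-X}^2\le2\ip{\cE(X-Z)}{Z^+-X},
\]
so $\fn{Z^+-X}\le2\delta\fn{Z-X}$ by \eqref{eq:polar}. Taking $Z=0$ shows that $\varepsilon_0\le\fn X$. It also follows that every iteration, of either kind, at least halves the residual. Hence $\varepsilon_{l+1}\le0.51\varepsilon_l$.

Suppose that the FIHT update is rejected at step $l$. Then $\varepsilon_l>0$. Split $X=X'+X''$, where $X''$ collects the terms of the SVD with singular values at most $20\varepsilon_l$. Let $U,V$ be the column and row spaces of $Z_k^l$. We have $\fn{P_U^\perp X_k'}\le\fn{P_U^\perp X_k}\le\fn{X_k-Z_k^l}$, and likewise on the right. Thus
\[
\fn{P_U^\perp X'_kP_V^\perp}=\fn{(P_U^\perp X_k')(X_k')^\dagger(X_k'P_V^\perp)}\le\frac{\fn{X_k-Z_k^l}^2}{20\varepsilon_l},
\]
and so $\fn{\cP_T^\perp X}\le\varepsilon_l/20+\fn{X''}$. By \eqref{eq:basic}, the FIHT update has error at most $0.17\varepsilon_l+2\fn{X''}$. Its rejection forces $\fn{X''}>\varepsilon_l/10$, that is,
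\[
\sum_{\lambda\le20\varepsilon_l}\frac{\lambda^2}{\varepsilon_l^2}>\frac1{100},
\]
where $\lambda$ runs over the $rs$ nonzero singular values. Sum this inequality over the rejected steps. Each $\lambda$ contributes at most $400/(1-0.51^2)$ in total, so there are at most $Crs$ rejections. A rejection also requires $\varepsilon_l\ge\sigma/20$, which gives the logarithmic bound.\qed

\section{Conclusion and Future Directions}\label{s:conclusion}

For Gaussian measurements and $s\le\exp(n)$, the sample size at which FIHT converges at a dimension-free linear rate is of order $n\fn X^2/\sigma_{\min}^2$. No tangent method has a lower threshold, whereas a bounded number of full thresholding steps brings the requirement down to $O(srn)$.

Theorem~\ref{thm:lower} establishes a delay and does not rule out later convergence. We have not been able to decide whether unmodified FIHT eventually converges, with high probability, for $m\asymp srn$ and arbitrary $\kappa$. By Theorem~\ref{thm:rip}, a proof would have to use more than the Amalgam-RIP. Two further questions are the number of Gaussian measurements that unmodified FIHT needs to recover all $X$ with a given spectrum simultaneously, and the extension to Pauli and convolutional measurements, for which the independence used in our proofs is not available.

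\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{lemma}{0}

Throughout, $\xn\cdot$ is the norm \eqref{eq:norm}. It suffices to prove each statement for a single block, so we drop the index $k$ in the proofs. Part (a) of the first lemma adapts \cite[Lemma~4.1]{WCCL} to this norm.

\begin{lemma}\label{lem:geo}
Let $Z,\tilde Z$ have rank at most $r$ and tangent spaces $T,\tilde T$. Suppose that $\xn{Z-X}\le\eta$ and $\xn{\tilde Z-X}\le\eta$, where $\eta\le1/4$. Then for every tuple $N$:
\begin{enumerate}
\item[(a)] $\xn{\cP_T^\perp X}\le4\eta^2$ and $\fn{\cP_T^\perp X}\le2\eta\fn{Z-X}$;
\item[(b)] $\xn{\cP_TN}\le2\xn N$;
\item[(c)] $\fn{(\cP_T-\cP_{\tilde T})X}\le8\eta\fn{Z-\tilde Z}$ and $\fn{(\cP_T-\cP_{\tilde T})N}\le4\xn N\fn{Z-\tilde Z}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Z=(1+a)X+D$ with $|a|+\|D\|/\sigma\le\eta$, and $N=bX+N'$ with $|b|+\|N'\|/\sigma\le\xn N$. By Weyl's inequality $\sigma_r(Z)\ge\frac34\sigma$. Let $U,V$ be the column and row spaces of $Z$. From $P_U^\perp Z=0$ we get $\|P_U^\perp X\|\le\|D\|/(1-|a|)\le2\eta\sigma$ and $\fn{P_U^\perp X}\le\fn{Z-X}$. The same bounds hold for $XP_V^\perp$, and for $\tilde Z$.

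Part (a) now follows from $\cP_T^\perp X=(P_U^\perp X)X^\dagger(XP_V^\perp)$. Part (b) follows from $\cP_TN=bX-b\cP_T^\perp X+\cP_TN'$ and $\|\cP_TN'\|\le2\|N'\|$.

For (c), the spaces $U$ and $\tilde U$ both have dimension $r$, so
\[
\fn{P_U-P_{\tilde U}}=\sqrt2\,\fn{P_{\tilde U}^\perp P_U}=\sqrt2\,\fn{P_{\tilde U}^\perp(Z-\tilde Z)Z^\dagger}\le2\fn{Z-\tilde Z}/\sigma ,
\]
and likewise for the row spaces. For any matrix $M$,
\[
(\cP_T-\cP_{\tilde T})M=(P_U-P_{\tilde U})MP_V^\perp+P_{\tilde U}^\perp M(P_V-P_{\tilde V}).
\]
The Frobenius norm of the right side is at most $8\eta\fn{Z-\tilde Z}$ for $M=X$, and at most $4\|N'\|\fn{Z-\tilde Z}/\sigma$ for $M=N'$. Since $8\eta\le4$, both claims follow.
\end{proof}

\begin{lemma}\label{lem:hard}
If $\xn{W-X}\le1/4$, then $\Hr(W)$ is unique and $\xn{\Hr(W)-X}\le2\xn{W-X}$. Moreover, $\fn{\Hr(W)-\Hr(\tilde W)}\le3\rn{W-\tilde W}$ for every $\tilde W$.
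\end{lemma}

\begin{proof}
Write $W=(1+a)X+D$ with $|a|+\|D\|/\sigma\le\xn{W-X}$. Put $Z=\Hr(W)$, $R=W-Z$ and $\tilde Z=\Hr(\tilde W)$. Then $\sigma_r(W)\ge\frac34\sigma$ and $\|R\|=\sigma_{r+1}(W)\le\|D\|\le\frac14\sigma$. Since $Z-X=aX+D-R$, the first two claims follow.

As $3\|R\|\le\sigma_r(W)$, the matrix $Z$ is also a best rank-$r$ approximation of $Z+3R$. Expanding $\fn{3R}^2\le\fn{Z+3R-\tilde Z}^2$ gives $2\ip R{\tilde Z-Z}\le\frac13\fn{\tilde Z-Z}^2$. Expanding $\fn{\tilde Z-\tilde W}^2\le\fn{Z-\tilde W}^2$ gives
\[
\fn{\tilde Z-Z}^2\le2\ip{\tilde W-W}{\tilde Z-Z}+2\ip R{\tilde Z-Z}.
\]
Hence $\fn{\tilde Z-Z}^2\le3\ip{\tilde W-W}{\tilde Z-Z}$. Sum over the blocks and use $\rank(\tilde Z-Z)\le2r$.
\end{proof}

\begin{lemma}\label{lem:psi}
Let $\delta\le1/100$, and let $Y,Y'$ have rank at most $2r$. Let $\Psi(Y)_k=(\alpha_k-1)Y_k$, where $\alpha_k$ is the stepsize that FIHT assigns to $Y_k$.
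\begin{enumerate}
\item[(a)] If $\delta_{2r}\le\delta$, then $|\alpha_k-1|\le2\delta$ for all $k$.
\item[(b)] If $\delta_{8r}\le\delta$, then $\fn{\Psi(Y)-\Psi(Y')}\le7\delta\fn{Y-Y'}$.
\item[(c)] Let $\hat\Theta$ be supported on one block, with $\fn{\hat\Theta}=1$ and $\rank\hat\Theta\le2$. If $\A$ and $\tilde\A$ agree on $\hat\Theta^\perp$ and both satisfy $\delta_{8r}\le\delta$, then $\fn{\Psi(Y)-\tilde\Psi(Y)}\le5\delta|\ip{\hat\Theta}Y|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a nonzero block put $\hat Y=Y/\fn Y$. Then $\alpha=1/(1+\ip{\hat Y}{\cE\hat Y})$, which gives (a). It also gives (b) when $Y$ or $Y'$ vanishes. Otherwise \eqref{eq:polar} and $\fn{\hat Y-\hat Y'}\le2\fn{Y-Y'}/\fn{Y'}$ yield
\[
|\alpha-\alpha'|\le\frac{|\ip{\hat Y-\hat Y'}{\cE(\hat Y+\hat Y')}|}{(1-\delta)^2}\le5\delta\,\frac{\fn{Y-Y'}}{\fn{Y'}} .
\]
Now (b) follows from $\Psi(Y)-\Psi(Y')=(\alpha-1)(Y-Y')+(\alpha-\alpha')Y'$.

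In (c) the stepsizes can differ only in the block of $\hat\Theta$. Let $\cR$ be the projection onto $\hat\Theta^\perp$. Since $\cR(\cE-\tilde\cE)\cR=0$,
\[
|\ip{\hat Y}{(\cE-\tilde\cE)\hat Y}|=|\ip{\hat\Theta}{\hat Y}|\,|\ip{\hat\Theta}{(\cE-\tilde\cE)(\hat Y+\cR\hat Y)}|\le4\delta|\ip{\hat\Theta}{\hat Y}| .
\]
Thus $|\alpha-\tilde\alpha|\le5\delta|\ip{\hat\Theta}{\hat Y}|$, and (c) follows.
\end{proof}

\end{document}
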